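# Expansion Postponement is false, and every orderable specification is good

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refute the Expansion Postponement conjecture for pure type systems (Pollack, 1992; Problem 23 of the TLCA list). We construct a closed term that is typable in λ∗ (Type : Type) but has no type at all when the conversion rule may only reduce types. The construction also works in a finite functional system with no circular axiom. We then prove Adams's conjecture that every orderable specification in the lambda-free logical framework TF is good. This establishes the basic metatheory of TF for equations of every order.

## 1. Introduction

A dependent type system is easier to implement and study if it does not use arbitrary β-conversion. One can allow types only to be reduced, or remove β-redexes from the syntax altogether. In both cases the usual inductive proofs become circular, and in both cases it has been conjectured that the circularity is harmless. We settle the two conjectures, with opposite answers.

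### 1.1 Expansion Postponement

A pure type system (PTS) [3] is given by sorts, axioms $s:s'$ and rules $(s,s',s'')$. Its terms are $x\mid s\mid MN\mid\lambda x{:}A.M\mid\Pi x{:}A.B$. We write $\twoheadrightarrow$ for β-reduction in zero or more steps. Besides $\vdash s:s'$ for each axiom, the typing rules are as follows, where $x$ is fresh for $\Gamma$ and $(s,s',s'')$ is a rule.

$$
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\,(\text{var})\qquad
\frac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}\,(\text{weak})\qquad
\frac{\Gamma\vdash A:s\quad\Gamma,x{:}A\vdash B:s'}{\Gamma\vdash\Pi x{:}A.B:s''}\,(\text{prod})
$$

$$
\frac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}\,(\text{abs})\qquad
\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B[N/x]}\,(\text{app})
$$

$$
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\vdash M:B}\,(\text{conv})
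$$

The last rule can equivalently be split in two:

$$
\frac{\Gamma\vdash M:A\quad A\twoheadrightarrow B}{\Gamma\vdash M:B}\,(\text{red})\qquad
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad B\twoheadrightarrow A}{\Gamma\vdash M:B}\,(\text{exp})
$$

**Expansion Postponement (EP)** asserts that every derivable judgement has a derivation that uses (exp) at most once, as its last step. Write $\vdash_r$ for derivability with (red) in place of (conv), and call $A$ an *r-type* of $M$ if $\Gamma\vdash_r M:A$. EP implies that every typable term has an r-type.

Pollack [12] conjectured EP for every PTS and showed that it is necessary for the completeness of his type-checking algorithm. Adams submitted it to the TLCA list of open problems [2]. The best previous results are these.

- Poll [11] proved EP for every normalising PTS.
- Barthe [4] proved it for a variant of injective PTSs in which the second premise of (abs) is replaced by a syntactic condition.
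- Song [14] gave equivalent conditions, and Gutiérrez and Ruiz [7] related EP to cut elimination.

The related problem of typed versus untyped conversion was solved by Adams for functional systems, and in general by Siles and Herbelin [13]. To my knowledge EP has remained open, even for λ∗, which has one sort, the axiom $*:*$ and the rule $(*,*,*)$.

**Theorem A.** *Suppose a PTS has sorts $s_0,s_1,\dots$, not necessarily distinct, with axioms $s_i:s_{i+1}$ and rules $(s_i,s_j,s_j)$ for all $i,j$. Then it has a closed typable term $E$ such that neither $E$ nor any reduct of $E$ has an r-type in any context. In particular, Expansion Postponement fails for λ∗.*

The idea is to make the search for a derivation run a program. If $w:\Pi z{:}A.B$, then computing the type of $wN$ substitutes $N$ into $B$. Suppose $B$ contains an abstraction $\lambda y{:}D.C$. To check $B[N/z]$, rule (abs) must compute a type of $C[N/z]$ and then check that type too. We arrange that this process never ends. With expansion it can be cut short: fold $B[N/z]$ into $(\lambda z{:}A.B)N$, and check $B$ only once, with $z$ a variable.

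Section 2 describes raw terms that cause the infinite regress. Sections 3 and 4 construct a well-typed one.

### 1.2 Lambda-free frameworks

The framework TF, due to Aczel and developed by Adams [1], has only β-normal, η-long expressions. An object theory is specified by declaring constants and equations. A specification is *orderable* if each declaration is well formed relative to earlier ones. It is *good* if both sides of every derivable equation are well typed. Adams's substitution theorems and his embedding of TF in the framework LF depend on goodness.

Adams proved goodness for specifications without equations. For orderable specifications of order at most 2, he proved it in contexts of order at most 2 [1, Theorem 3.7]. This excludes Martin-Löf's type theory with W-types (order 3) and UTT (unbounded order). He conjectured the following [1, Appendix B].

**Theorem B.** *Every orderable TF specification is good.*

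We prove this in Section 5, which is independent of Sections 2–4.

## 2. Terms with no r-type

This section applies to any PTS with a sort $*$. Fix distinct variables $v$ and $F$, and put $\bot=\Pi Z{:}*.Z$. Call a context *suitable* if it contains the declaration $v:\bot$.

For a finite set $X$ of variables other than $v,F$, we define *$X$-values* and *$X$-commands* inductively. They are raw terms, and the displayed bound variables are chosen fresh.

1. Every variable in $X$ is an $X$-value.
2. If $C$ is an $(X\cup\{z_4,z_6\})$-command, then
$$v\,\big(\Pi z_1{:}A_1\cdots\Pi z_6{:}A_6.\;F\,Z\,(\lambda y{:}D.C)\big)$$
is an $X$-value. The terms $A_i,Z,D$ are arbitrary.
3. If $V$, $N_4$ and $N_6$ are $X$-values, then $V N_1\cdots N_6$ is an $X$-command. The terms $N_1,N_2,N_3,N_5$ are arbitrary.

A *trap* is a term $F\,Z\,(\lambda y{:}D.C)$ in which $C$ is an $\emptyset$-command and $y\ne v,F$. The arbitrary subterms may have any free variables. Note that $v$ occurs free in every $\emptyset$-command and every trap.

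**Lemma 1.**

(a) *The $X$-values, the $X$-commands and the traps are each closed under β-reduction.*

(b) *Let $\sigma$ be a substitution that fixes $v$ and $F$ and sends every variable of $X$ to a $Y$-value. Then $\sigma$ sends $X$-values to $Y$-values and $X$-commands to $Y$-commands.*

*Proof.* Both parts are by induction on the definition.

For (a), every value, command and trap has a variable at its head, so none of the displayed applications is a redex. A redex therefore lies within an arbitrary subterm, or within a smaller value or command.

For (b), on passing under the binders in clause 2, extend $\sigma$ by the identity on the bound variables. Every $Y$-value is also a $(Y\cup\{z_4,z_6\})$-value, so the induction hypothesis applies. The other clauses are immediate. ∎

We use the following form of **generation**. Take a derivation of $\Gamma\vdash_r M:T$ and discard its final (weak) and (red) steps. What remains derives $\Gamma_0\vdash_r M:T_0$, where $\Gamma_0$ is a prefix of $\Gamma$ and $T_0\twoheadrightarrow T$. Its last rule introduces the outermost constructor of $M$.

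Every free variable of a subject is declared, by induction on derivations. So if $\Gamma$ is suitable and $v$ is free in $M$, then $\Gamma_0$ is suitable. Renaming variables does not change the height of a derivation.

**Lemma 2.** *If $\Gamma$ is suitable, $C$ is an $\emptyset$-command and $\Gamma\vdash_r C:T$, then $T$ is a trap.*

*Proof.* An $\emptyset$-value must come from clause 2. Hence $C=v\,W\,N_1\cdots N_6$, where
$$W=\Pi z_1{:}A_1\cdots\Pi z_6{:}A_6.B,\qquad B=F\,Z\,(\lambda y{:}D.C').$$
Here $C'$ is a $\{z_4,z_6\}$-command, and $N_4,N_6$ are $\emptyset$-values.

Since $\bot$ is normal, generation shows that it is the only r-type of $v$ in a suitable context. So every r-type of $vW$ in such a context is a reduct of $W$.

By induction on $k\le6$, every r-type of $vWN_1\cdots N_k$ in a suitable context is a reduct of
$$(\Pi z_{k+1}{:}A_{k+1}\cdots\Pi z_6{:}A_6.B)[N_1/z_1,\dots,N_k/z_k].$$
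The inductive step uses generation and two facts: a product reduces only componentwise, and substitution preserves reduction.

Thus $T$ is a reduct of $B[\vec N/\vec z]$. This term is a trap by Lemma 1(b), so $T$ is a trap by Lemma 1(a). ∎

**Lemma 3.** *Let $\Gamma$ be suitable, $y\notin\operatorname{dom}\Gamma$, and $C$ an $\emptyset$-command. If $\Gamma\vdash_r\lambda y{:}D.C:T$ has a derivation of height $h$, then some trap has an r-type in a suitable context by a derivation of height less than $h$.*

*Proof.* Generation gives a suitable $\Gamma_1$ and proper subderivations of
$$\Gamma_1,y{:}D\vdash_r C:B\qquad\text{and}\qquad\Gamma_1\vdash_r\Pi y{:}D.B:s.$$
By Lemma 2, $B$ is a trap. In particular, $v$ is free in $\Pi y{:}D.B$. Generation applied to the second judgement gives a subderivation of $\Gamma_2,y{:}D\vdash_r B:s'$ with $\Gamma_2$ suitable. ∎

**Proposition 4.** *No trap has an r-type in a suitable context.*

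*Proof.* Otherwise, choose a derivation of least height of a judgement $\Gamma\vdash_r F\,Z\,(\lambda y{:}D.C):T$ whose subject is a trap and whose context is suitable. By generation, a proper subderivation types $\lambda y{:}D.C$ in a suitable context. Lemma 3 then contradicts minimality. ∎

It remains to find an $\emptyset$-command that is typable using (conv).

## 3. Placing function bodies in types

Let $\mathsf H$ be the PTS with distinct sorts $s_0,s_1,\dots$, axioms $s_i:s_{i+1}$, and rules $(s_i,s_j,s_j)$ for all $i,j$. Write $*=s_0$ and $\Box=s_1$.

We use the standard properties of ordinary PTS typing [3]: thinning, substitution, correctness of types and subject reduction. They make (red) admissible. In $\mathsf H$ every sort has a type and every pair of sorts has a rule. Hence the second premise of (abs) follows from the first.

### 3.1 An auxiliary calculus

Extend $\mathsf H$ to $\mathsf H^+$ by a constant $o$, with axiom $o:*$, and by *sealed abstractions* $\langle\Delta\rangle c$. Here $\Delta$ is a list of three declarations, which bind in the later declarations and in $c$. The typing rule is

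$$
\frac{\Gamma,\Delta\vdash c:o\qquad\Gamma\vdash\Pi\Delta.o:*}{\Gamma\vdash\langle\Delta\rangle c:\Pi\Delta.o}\,(\text{seal}).
$$

Conversion is the congruence generated by ordinary β. In particular, an applied sealed abstraction is not a redex. Thinning and substitution hold by the usual inductions.

### 3.2 The translation

We translate $\mathsf H^+$ into $\mathsf H$ over the valid context
$$\Omega\;=\;v:\bot,\ F:\Phi,\qquad\text{where }\Phi=\Pi Z{:}*.\,(*\to Z)\to *.$$

Each term $M$ becomes two terms, $M^0$ and $M^1$. Informally, a type $A$ becomes the dependent sum of the family $A^1$ over $A^0$, with the two components always passed separately. This resembles the unary parametricity translation [5], except that both components of a function receive both components of its argument.

For each variable $x$, take two new variables $x^0,x^1$. Let $\overline{x{:}A}$ be the list $x^0{:}A^0,\ x^1{:}A^1x^0$, and extend the bar to contexts by concatenation. For $\varepsilon\in\{0,1\}$ define

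$$
(x)^\varepsilon=x^\varepsilon,\qquad
(MN)^\varepsilon=M^\varepsilon N^0N^1,\qquad
(\lambda x{:}A.M)^\varepsilon=\lambda\,\overline{x{:}A}.\,M^\varepsilon,
$$

$$
\begin{aligned}
s_i^0&=s_{i+1}, & s_i^1&=\lambda X{:}s_{i+1}.\,X\to s_i,\\
o^0&=*, & o^1&=\lambda Z{:}*.\,Z,\\
(\Pi x{:}A.B)^0&=\Pi\,\overline{x{:}A}.\,B^0, &
(\Pi x{:}A.B)^1&=\lambda f{:}(\Pi x{:}A.B)^0.\ \Pi\,\overline{x{:}A}.\ B^1(f\,x^0x^1),\\
(\langle\Delta\rangle c)^0&=\lambda\overline\Delta.\,\ulcorner c\urcorner, &
(\langle\Delta\rangle c)^1&=v\,(\Pi\overline\Delta.\,\ulcorner c\urcorner),
\end{aligned}
$$

where
$$\ulcorner c\urcorner=F\,c^0\,(\lambda y{:}*.\,c^1)\qquad(y\text{ fresh}).$$

Induction on $M$ gives
$$(M[N/x])^\varepsilon=M^\varepsilon[N^0/x^0,N^1/x^1].\tag{1}$$
So the translation of a β-redex reduces in two steps to the translation of its contractum. The translation is compositional, and therefore
$$M=_\beta N\ \Longrightarrow\ M^\varepsilon=_\beta N^\varepsilon.\tag{2}$$

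**Proposition 5.** *If $\Gamma\vdash M:A$ in $\mathsf H^+$, then in $\mathsf H$*
$$\Omega,\overline\Gamma\vdash M^0:A^0\qquad\text{and}\qquad\Omega,\overline\Gamma\vdash M^1:A^1M^0.$$

*Proof.* We omit contexts. First note that $s_i^1:s_{i+1}\to s_{i+1}$, and that $s_i^1A^0$ reduces to $A^0\to s_i$. So for a judgement $A:s_i$, the conclusion is equivalent to
$$A^0:s_{i+1}\qquad\text{and}\qquad A^1:A^0\to s_i.\tag{3}$$
We argue by induction on the derivation.

*Axioms.* We have $s_{i+1}:s_{i+2}$ and $s_i^1:s_{i+1}\to s_{i+1}$, which is (3) for $s_i:s_{i+1}$. We have $*:\Box$ and $o^1:*\to*$, which is (3) for $o:*$.

*(var), (weak).* By (3), $\overline{x{:}A}$ is a valid context extension. It gives $x^0$ and $x^1$ the required types.

*(prod).* Let $P=\Pi x{:}A.B$ with $B:s_j$. Since $B^0:s_{j+1}$, two uses of (prod) give $P^0:s_{j+1}$. For $f:P^0$ we have $B^1(fx^0x^1):s_j$. Two more uses of (prod), followed by (abs), give $P^1:P^0\to s_j$. This is (3).

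*(app).* Let $M:P=\Pi x{:}A.B$ and $N:A$. By induction, and by reducing the type $P^1M^0$,
$$M^0:\Pi\,\overline{x{:}A}.B^0,\qquad M^1:\Pi\,\overline{x{:}A}.\,B^1(M^0x^0x^1).$$
Apply each to $N^0:A^0$ and $N^1:A^1N^0$. By (1), the resulting types are $(B[N/x])^0$ and $(B[N/x])^1(MN)^0$.

*(abs).* Let $L=\lambda x{:}A.M$ and $P=\Pi x{:}A.B$. Abstracting the induction hypothesis for $M$ gives
$$L^0:P^0,\qquad L^1:\Pi\,\overline{x{:}A}.\,B^1M^0.$$
The required type $P^1L^0$ has a sort, by (3) for $P$. It reduces to the displayed type of $L^1$, so (conv) applies.

*(conv).* Let $M:A$, $B:s_i$ and $A=_\beta B$. By (2) and (3), $M^0:B^0$. Then $B^1M^0$ has a sort and is convertible to $A^1M^0$. Hence $M^1:B^1M^0$.

*(seal).* Let $L=\langle\Delta\rangle c$ and $P=\Pi\Delta.o$. Under $\overline\Delta$, induction gives $c^0:*$ and, after one reduction, $c^1:c^0$. Hence $\ulcorner c\urcorner:*$, and so
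$$L^0:\Pi\overline\Delta.*\;=\;P^0.$$
Also $\Pi\overline\Delta.\ulcorner c\urcorner:*$, so applying $v$ gives
$$L^1:\Pi\overline\Delta.\ulcorner c\urcorner.$$
The required type $P^1L^0$ has a sort, by (3) for $P$. If $\vec z$ lists the six variables of $\overline\Delta$, then
$$P^1L^0\twoheadrightarrow\Pi\overline\Delta.\,o^1(L^0\vec z)\twoheadrightarrow\Pi\overline\Delta.\ulcorner c\urcorner.$$
So (conv) gives $L^1:P^1L^0$. ∎

## 4. The counterexample

We build a closed term of type $o$ in $\mathsf H^+$. It is Coquand's variation [6] of the Reynolds–Hurkens paradox [9], rearranged so that every proof abstraction takes exactly three arguments and can be sealed.

Write $\mathcal PX$ for $X\to*$. If $X:\Box$, then $\mathcal PX:\Box$. Define

$$
\begin{aligned}
U&=\Pi X{:}\Box.\,(\mathcal{PP}X\to X)\to X &&:\ \Box,\\
\mathsf{in}&=\lambda u{:}\mathcal{PP}U.\,\lambda X{:}\Box.\,\lambda f{:}\mathcal{PP}X\to X.\ f\big(\lambda q{:}\mathcal PX.\ u\,(\lambda x{:}U.\,q\,(xXf))\big)&&:\ \mathcal{PP}U\to U,\\
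g&=\lambda w{:}\mathcal{PP}(\mathcal{PP}U).\,\lambda p{:}\mathcal PU.\ w\,(\lambda u{:}\mathcal{PP}U.\,p\,(\mathsf{in}\,u))&&:\ \mathcal{PP}(\mathcal{PP}U)\to\mathcal{PP}U,\\
\mathsf{out}&=\lambda x{:}U.\ x\,(\mathcal{PP}U)\,g&&:\ U\to\mathcal{PP}U.
\end{aligned}
$$

For $x:U$ and $p:\mathcal PU$, abbreviate $\delta x=\mathsf{in}\,(\mathsf{out}\,x)$ and $p'=\lambda x{:}U.\,p\,(\delta x)$. Omitting annotations, we compute
$$
\mathsf{out}\,(\mathsf{in}\,u)\,p
=_\beta g\,\big(\lambda q.\,u\,(\lambda x.\,q\,(\mathsf{out}\,x))\big)\,p
=_\beta u\,p'.
$$

Next define
$$
\begin{aligned}
Q&=\lambda x{:}U.\ \Pi p{:}\mathcal PU.\ p\,(\delta x)\to\mathsf{out}\,x\,p\to o&&:\ \mathcal PU,\\
R&=\lambda p{:}\mathcal PU.\ \Pi x{:}U.\ p\,x\to\mathsf{out}\,x\,p\to o&&:\ \mathcal{PP}U,\\
r&=\mathsf{in}\,R&&:\ U.
\end{aligned}
$$
Apart from unfolding $Q$ and $R$, we need only three conversions:
$$p'x=_\beta p\,(\delta x),\qquad \mathsf{out}\,(\delta x)\,p=_\beta\mathsf{out}\,x\,p',\qquad\mathsf{out}\,r\,p=_\beta R\,p'.\tag{4}$$

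We now give five terms, each with its type check.

1. For $x:U$ and $h:Qx$, put
$$S_1(x,h)=\big\langle p{:}\mathcal PU,\ a{:}p\,(\delta(\delta x)),\ b{:}\mathsf{out}\,(\delta x)\,p\big\rangle\ h\,p'\,a\,b\quad:\ Q\,(\delta x).$$
Here $h\,p':p'(\delta x)\to\mathsf{out}\,x\,p'\to o$, which accepts $a$ and $b$ by (4).

2. For $p:\mathcal PU$ and $k:Rp$, put
$$S_2(p,k)=\big\langle x{:}U,\ a{:}p'x,\ b{:}\mathsf{out}\,x\,p'\big\rangle\ k\,(\delta x)\,a\,b\quad:\ R\,p'.$$
Here $k\,(\delta x):p\,(\delta x)\to\mathsf{out}\,(\delta x)\,p\to o$, which accepts $a$ and $b$ by (4).

3. Put
$$\ell=\big\langle x{:}U,\ a{:}Qx,\ b{:}\mathsf{out}\,x\,Q\big\rangle\ a\,Q\,S_1(x,a)\,b\quad:\ R\,Q.$$
Here $a\,Q:Q\,(\delta x)\to\mathsf{out}\,x\,Q\to o$.

4. Put
$$m=\big\langle p{:}\mathcal PU,\ a{:}p\,(\delta r),\ b{:}\mathsf{out}\,r\,p\big\rangle\ b\,r\,a\,S_2(p',b)\quad:\ Q\,r.$$
By (4), $b:Rp'$, so $b\,r:p'r\to\mathsf{out}\,r\,p'\to o$. Moreover $a:p'r$ and $S_2(p',b):Rp''=_\beta\mathsf{out}\,r\,p'$.

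5. Put
$$e=\ell\;r\;m\;S_2(Q,\ell)\quad:\ o.$$
Here $\ell\,r:Qr\to\mathsf{out}\,r\,Q\to o$ and $S_2(Q,\ell):RQ'=_\beta\mathsf{out}\,r\,Q$.

Thus $\vdash e:o$ in $\mathsf H^+$.

**Lemma 6.** *The term $e^1$ is an $\emptyset$-command.*

*Proof.* We have
$$(V\,N\,V_1\,V_2)^1=V^1\,N^0\,N^1\,V_1^0\,V_1^1\,V_2^0\,V_2^1.$$
This is an $X$-command whenever $V^1,V_1^1,V_2^1$ are $X$-values.

If $\Delta$ declares $z,a,b$, then the fourth and sixth variables of $\overline\Delta$ are $a^1$ and $b^1$. So $(\langle\Delta\rangle c)^1$ is an $X$-value whenever $c^1$ is an $(X\cup\{a^1,b^1\})$-command.

Apply these two observations to items 1–5 in turn. If $h^1$ is an $X$-value, so is $S_1(x,h)^1$. If $k^1$ is an $X$-value, so is $S_2(p,k)^1$. Hence the bodies of $\ell$ and $m$ translate to $\{a^1,b^1\}$-commands. Therefore $\ell^1$, $m^1$ and $S_2(Q,\ell)^1$ are $\emptyset$-values, and $e^1$ is an $\emptyset$-command. ∎

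**Proof of Theorem A.** Put
$$E=\lambda v{:}\bot.\ \lambda F{:}\Phi.\ e^1.$$
By Proposition 5, $\Omega\vdash e^0:*$ and $\Omega\vdash e^1:e^0$. So in $\mathsf H$,
$$\vdash E:\Pi v{:}\bot.\,\Pi F{:}\Phi.\,e^0.$$
Replace each sort of $\mathsf H$ by the corresponding sort of the given PTS. This preserves derivations and commands, so $E$ is typable there and its body is still an $\emptyset$-command.

The terms $\bot$ and $\Phi$ are normal. By Lemma 1(a), every reduct of $E$, including $E$, therefore has the form $\lambda v{:}\bot.\lambda F{:}\Phi.C$ with $C$ an $\emptyset$-command.

Suppose such a term has an r-type in some context, which we may assume declares neither $v$ nor $F$. By generation, $\lambda F{:}\Phi.C$ has an r-type in a suitable context. Lemma 3, with $y=F$, gives a trap with an r-type in a suitable context. This contradicts Proposition 4. ∎

**Corollary 7.**

(a) *EP fails in a functional PTS with finitely many sorts, whose axioms form a chain $s_0:s_1:\dots:s_n$ of distinct sorts.*

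(b) *In that system, and in every system covered by Theorem A, subject reduction fails for $\vdash_r$.*

*Proof.* (a) The derivation of $E$ in $\mathsf H$ is finite, so it lies in the restriction of $\mathsf H$ to some $s_0,\dots,s_n$. Section 2 applies to that restriction.

(b) Suppose $\vdash_r$ has subject reduction. We show by induction that $\Gamma\vdash M:A$ implies $\Gamma\vdash_r M:A'$ for some reduct $A'$ of $A$. Axioms, (var), (weak) and (prod) are immediate, because sorts are normal. The cases (app) and (conv) follow from confluence and (red).

For (abs), induction gives $\Gamma,x{:}A\vdash_r M:B'$ with $B\twoheadrightarrow B'$, and $\Gamma\vdash_r\Pi x{:}A.B:s$. Subject reduction gives $\Gamma\vdash_r\Pi x{:}A.B':s$, so (abs) applies. Thus $E$ has an r-type, a contradiction. ∎

**Other formulations.** The counterexample survives if (red) is given the extra premise $\Gamma\vdash B:s$, since this only removes derivations. It also survives if (app) accepts any argument whose type is β-convertible to the domain, since Section 2 never inspects the type of an argument.

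By Pollack's observation [12, 2], the algorithm of [12] is not complete for all PTSs. Since λ∗ is injective, Theorem A also shows that Barthe's theorem [4] needs its change to rule (abs).

## 5. Orderable specifications are good

The proof uses a Kripke logical relation. As in Harper and Pfenning's treatment of LF [8], the relation is defined by recursion on the underlying simple type. At base kinds it records an equation together with the typings of both sides, so these are established simultaneously. Notation is reset in this section.

### 5.1 The framework

We recall TF from [1]. An *arity* is a finite list of arities; equivalently, it is a simple type over one base type. Each variable and constant has an arity. *Objects* $z\vec F$ and *abstractions* $[\vec x]M$ are the β-normal, η-long simply typed terms, objects being those of base type.

We write $X[\sigma]$ for simultaneous instantiation, which is substitution followed by normalisation. We write $F\cdot G$ for normalised application, and identify a symbol with its η-long form. The usual identity and composition laws of substitution hold, by uniqueness of simply typed normal forms.

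A *base kind* $T$ is $\mathbf{Type}$ or $\mathrm{El}(A)$. A *kind* has the form $(\Delta)T$, where $\Delta=x_1{:}K_1,\dots,x_n{:}K_n$ is a context. Its arity is the list of arities of the $K_i$, and is unchanged by instantiation.

The judgements are "$\Gamma$ valid", $\Gamma\vdash M:T$ and $\Gamma\vdash M=N:T$. We use these abbreviations.

- $\Gamma\Vdash(\Delta)\mathbf{Type}$ kind means that $\Gamma,\Delta$ is valid.
- $\Gamma\Vdash(\Delta)\mathrm{El}(A)$ kind means $\Gamma,\Delta\vdash A:\mathbf{Type}$.
- $\Gamma\Vdash[\vec x]M:(\Delta)T$ means $\Gamma,\Delta\vdash M:T$, and likewise for equations.
- $\Gamma\Vdash\rho::\Delta$ means that $\Gamma$ is valid and $\Gamma\Vdash\rho_i:K_i[\rho]$ for all $i$.
- $\Gamma\Vdash\rho=\rho'::\Delta$ means that $\Gamma$ is valid and $\Gamma\Vdash\rho_i=\rho'_i:K_i[\rho]$ for all $i$.

A *specification* is a set of constant declarations $c:K$ and equation declarations $(\Delta)(M=N:T)$. The rules are as follows.

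- **(ctxt)** The empty context is valid. If $\Gamma\Vdash K$ kind and $x$ is fresh, then $\Gamma,x{:}K$ is valid.
- **(head)** Let $z:(\Delta)T$ be declared in $\Gamma$ or in the specification. From $\Gamma\Vdash\rho::\Delta$ infer $\Gamma\vdash z\rho:T[\rho]$. From $\Gamma\Vdash\rho=\rho'::\Delta$ infer $\Gamma\vdash z\rho=z\rho':T[\rho]$.
- **(eq)** For a declaration $(\Delta)(M=N:T)$, from $\Gamma\Vdash\rho::\Delta$ infer $\Gamma\vdash M[\rho]=N[\rho]:T[\rho]$.
- **(ref), (sym), (trans)** Equality is reflexive on typed objects, symmetric and transitive.
- **(conv)** Given $\Gamma\vdash A=B:\mathbf{Type}$, a typing or equation at $\mathrm{El}(A)$ yields the same one at $\mathrm{El}(B)$.

The specification is *orderable* if its declarations can be well-ordered so that the following are derivable from strictly earlier declarations:

- for $c:(\Delta)T$, the judgement $\Delta\Vdash T$ kind;
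- for $(\Delta)(M=N:T)$, the judgements $\Delta\Vdash T$ kind, $\Delta\vdash M:T$ and $\Delta\vdash N:T$.

It is *good* if $\Gamma\vdash M=N:T$ always implies $\Gamma\vdash M:T$ and $\Gamma\vdash N:T$.

We use three elementary facts that hold for every specification [1, Theorem 3.5]. The context of a derivable judgement is valid. Its free variables are declared. It remains derivable in any valid extension of its context.

### 5.2 The logical relation

Fix a specification. Unless stated otherwise, derivability refers to the whole of it. A *world* $\Xi$ is a valid context, and $\Xi'\ge\Xi$ means that $\Xi'$ is a world extending $\Xi$.

We define $\Xi\models F\approx G:K$ and $\Xi\models K\approx L$, for expressions of equal arity, by recursion on the size of that arity. We omit the world when it is clear.

At base arity:

- $M\approx N:T$ holds if $\Xi\vdash M:T$, $\ \Xi\vdash N:T$ and $\Xi\vdash M=N:T$.
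- $\mathbf{Type}\approx\mathbf{Type}$ holds, and $\mathrm{El}(A)\approx\mathrm{El}(B)$ holds if $A\approx B:\mathbf{Type}$. No other base kinds are related.

For $K=(x{:}K_1)K_2$ and $L=(x{:}L_1)L_2$, let "for all $H\approx H'$" range over all $\Xi'\ge\Xi$ and all $H,H'$ with $\Xi'\models H\approx H':K_1$. Then:

- $F\approx G:K$ holds if $\Xi'\models F\cdot H\approx G\cdot H':K_2[H]$ for all $H\approx H'$.
- $K\approx L$ holds if $K_1\approx L_1$, and $\Xi'\models K_2[H]\approx L_2[H']$ for all $H\approx H'$.

Both relations persist in larger worlds, by induction on arity, using weakening at base arity.

**Lemma 8.** *The relation $\approx$ on kinds is symmetric and transitive. If $K\approx L$, then the relations ${\approx}:K$ and ${\approx}:L$ coincide, and are symmetric and transitive.*

*Proof.* Use induction on arity. The base case follows from (sym), (trans) and (conv).

Let $K=(x{:}K_1)K_2\approx L=(x{:}L_1)L_2$. In every larger world, $K_1$ and $L_1$ determine the same partial equivalence relation. So $H\approx H'$ implies $H\approx H$, $H'\approx H$ and $H'\approx H'$. Each of $K_2[H],K_2[H']$ is therefore related to each of $L_2[H],L_2[H']$.

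By induction, these four kinds are pairwise related and determine one partial equivalence relation. It follows that $L\approx K$, and that $K$ and $L$ determine the same relation.

If $F\approx G:K$, then $F\cdot H'\approx G\cdot H$, so $G\cdot H\approx F\cdot H'$. This proves symmetry. For transitivity use $F\cdot H\approx G\cdot H\approx G'\cdot H'$ on abstractions, and $K_2[H]\approx L_2[H]\approx L'_2[H']$ on kinds. ∎

For $\Delta=x_1{:}K_1,\dots,x_n{:}K_n$, write $\sigma\approx\sigma'::\Delta$ if $\sigma_i\approx\sigma_i':K_i[\sigma]$ for every $i$. Let $\Delta_{<i}$ consist of the first $i-1$ declarations. Unfolding the definition $n$ times and using persistence gives two characterisations.

**(U1)** $F\approx G:(\Delta)T$ holds iff, in every larger world, $\sigma\approx\sigma'::\Delta$ implies $F\cdot\sigma\approx G\cdot\sigma':T[\sigma]$.

**(U2)** $(\Delta)T\approx(\Delta')T'$ holds iff, in every larger world and for $1\le i\le n+1$, $\ \sigma\approx\sigma'::\Delta_{<i}$ implies $K_i[\sigma]\approx K_i'[\sigma']$. Here $K_{n+1}=T$ and $K'_{n+1}=T'$.

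**Lemma 9.** *Let $K=(\Delta)T$ and $\Xi\models K\approx K$.*

(a) *$\Xi,\Delta$ is a world in which $\mathrm{id}\approx\mathrm{id}::\Delta$, and $\Xi\Vdash K$ kind.*

(b) *If $\Xi\models F\approx G:K$, then $\Xi\Vdash F:K$, $\ \Xi\Vdash G:K$ and $\Xi\Vdash F=G:K$.*

(c) *If $\Xi'\ge\Xi$ and $\Xi'\models\sigma\approx\sigma'::\Delta$, then $\Xi'\Vdash\sigma::\Delta$, $\ \Xi'\Vdash\sigma'::\Delta$ and $\Xi'\Vdash\sigma=\sigma'::\Delta$.*

(d) *If $z:K$ is declared in $\Xi$ or in the specification, then $\Xi\models z\approx z:K$.*

*Proof.* We prove the four parts together by induction on arity.

(a) Suppose $\Xi,\Delta_{<i}$ is a world in which $\mathrm{id}\approx\mathrm{id}::\Delta_{<i}$. This holds for $i=1$. By (U2), $K_i\approx K_i$ in that world. By induction, part (a) lets us append $x_i:K_i$, and part (d) then gives $x_i\approx x_i:K_i$. After $n$ steps, (U2) gives $\Xi,\Delta\models T\approx T$. Hence $\Xi\Vdash K$ kind.

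(b) Apply (U1) to the identity in the world $\Xi,\Delta$. The definition at base arity gives exactly the three judgements.

(c) By (U2), $K_i[\sigma]\approx K_i[\sigma']$. By Lemma 8, both kinds are related to themselves, and $\sigma_i\approx\sigma_i'$ holds at both. Apply part (b) of the induction hypothesis at each of them.

(d) Let $\sigma\approx\sigma'::\Delta$ in a larger world. By (c) and (head), we derive there
$$z\sigma:T[\sigma],\qquad z\sigma':T[\sigma'],\qquad z\sigma=z\sigma':T[\sigma].$$
By (U2), $T[\sigma]\approx T[\sigma']$. So $z\sigma':T[\sigma]$, using (sym) and (conv) if $T$ is not $\mathbf{Type}$. Thus $z\sigma\approx z\sigma':T[\sigma]$, and (U1) applies. ∎

### 5.3 Soundness

We define *sound* contexts and declarations by conditions in the empty world.

- A context $\Gamma$ is sound if $(\Gamma)\mathbf{Type}\approx(\Gamma)\mathbf{Type}$.
- A declaration $c:K$ is sound if $K\approx K$.
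- A declaration $(\Delta)(M=N:T)$ is sound if $K=(\Delta)T$ satisfies $K\approx K$, and each of $[\vec x]M$ and $[\vec x]N$ is related to itself at $K$.

Sound declarations have no free variables, by Lemma 9. Prefixes of sound contexts are sound, by (U2). If $\Gamma$ is sound and $\sigma\approx\sigma'::\Gamma$, then (U2) and Lemma 8 also give $\sigma'\approx\sigma$, $\ \sigma\approx\sigma$ and $\sigma'\approx\sigma'$.

**Lemma 10.** *Consider a derivation that uses only sound declarations and whose conclusion has context $\Gamma$. Then $\Gamma$ is sound. Moreover, in every world, $\sigma\approx\sigma'::\Gamma$ implies the following.*

- *If the conclusion is $\Gamma\vdash M:T$, then $T[\sigma]\approx T[\sigma']$ and $M[\sigma]\approx M[\sigma']:T[\sigma]$.*
- *If the conclusion is $\Gamma\vdash M=N:T$, then $T[\sigma]\approx T[\sigma']$ and $M[\sigma]\approx N[\sigma']:T[\sigma]$.*

*Proof.* We first record what the assertion gives for the abbreviated judgements. If $\tau\approx\tau'::\Theta[\sigma]$ in a larger world, then $(\sigma,\tau)\approx(\sigma',\tau')::\Gamma,\Theta$ there. So by (U1) and (U2), the assertion for the judgements on the left yields the relation on the right:

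$$
\begin{array}{lcl}
\Gamma\Vdash K\text{ kind}&\text{yields}&K[\sigma]\approx K[\sigma'],\\
\Gamma\Vdash F=G:K&\text{yields}&F[\sigma]\approx G[\sigma']:K[\sigma],\\
\Gamma\Vdash\rho=\rho'::\Delta&\text{yields}&\rho[\sigma]\approx\rho'[\sigma']::\Delta[\sigma].
\end{array}\tag{5}
$$

The typing judgements yield the same relations with $G=F$ and $\rho'=\rho$.

Now use induction on the derivation. For (ctxt), soundness of the extended context follows from the first line of (5) and (U2). Every other rule has a premise with context $\Gamma$, so $\Gamma$ is sound.

*(head).* We treat the equality rule; the typing rule is the case $\rho'=\rho$. Let $z:K=(\Delta)T$. Then
$$K[\sigma]\approx K[\sigma']\qquad\text{and}\qquad z[\sigma]\approx z[\sigma']:K[\sigma].$$
For a variable, this follows from the soundness of $\Gamma$ and from $\sigma\approx\sigma'$. For a constant, it follows from the soundness of its declaration and Lemma 9(d).

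By (5), $\rho[\sigma]\approx\rho'[\sigma']::\Delta[\sigma]$. Then (U1) and (U2) give
$$(z\rho)[\sigma]\approx(z\rho')[\sigma']:T[\rho][\sigma],\qquad T[\rho][\sigma]\approx T[\rho'][\sigma'].$$
The same argument for the pair $(\sigma',\sigma')$ gives $T[\rho][\sigma']\approx T[\rho'][\sigma']$. By Lemma 8, $T[\rho][\sigma]\approx T[\rho][\sigma']$.

*(eq).* Put $\tau=\rho[\sigma]$ and $\tau'=\rho[\sigma']$. By (5), $\tau\approx\tau'::\Delta$. Soundness of the declaration gives
$$T[\tau]\approx T[\tau'],\qquad M[\tau]\approx M[\tau']:T[\tau],\qquad N[\tau]\approx N[\tau']:T[\tau].$$
In particular, $M[\tau]$ and $N[\tau]$ both have kind $T[\tau]$. By Lemma 9(c), $\tau::\Delta$ is derivable, so rule (eq) gives $M[\tau]=N[\tau]:T[\tau]$. Hence $M[\tau]\approx N[\tau]\approx N[\tau']$ at $T[\tau]$.

*(ref).* This is the induction hypothesis.

*(sym).* Apply the induction hypothesis to $(\sigma',\sigma)$ and use Lemma 8.

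*(trans).* Apply it to $(\sigma,\sigma)$ for the first premise and to $(\sigma,\sigma')$ for the second, and use Lemma 8.

*(conv).* Apply it to the premise $A=B:\mathbf{Type}$ with $(\sigma,\sigma)$ and with $(\sigma,\sigma')$. This relates $\mathrm{El}(A[\sigma])$ to both $\mathrm{El}(B[\sigma])$ and $\mathrm{El}(B[\sigma'])$. By Lemma 8 the last two are related, and the relation obtained from the other premise transfers to $\mathrm{El}(B[\sigma])$. ∎

**Proof of Theorem B.** We show that every declaration is sound, by induction along the well-ordering. Its well-formedness judgements have derivations that use only earlier declarations, which are sound. Lemma 10 applies to these derivations. Then (5), with $\Gamma$ empty, says exactly that the declaration is sound.

So Lemma 10 applies to every derivation. Let $\Gamma\vdash M=N:T$. Then $\Gamma$ is sound, and Lemma 9(a) in the empty world gives $\Gamma\models\mathrm{id}\approx\mathrm{id}::\Gamma$. Lemma 10 now gives $\Gamma\models M\approx N:T$. By definition, $\Gamma\vdash M:T$ and $\Gamma\vdash N:T$. ∎

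Adams proved that goodness implies the three properties below [1, Theorem 3.8].

**Corollary 11.** *For every orderable specification, the following hold in contexts of every order.*

- *Cut: if $\Gamma,x{:}K,\Delta\vdash J$ and $\Gamma\Vdash F:K$, then $\Gamma,\Delta[F/x]\vdash J[F/x]$.*
- *Functionality: if $\Gamma,x{:}K,\Delta\vdash M:T$ and $\Gamma\Vdash F=G:K$, then $\Gamma,\Delta[F/x]\vdash M[F/x]=M[G/x]:T[F/x]$.*
- *Context conversion: a kind in the context of a derivable judgement may be replaced by a judgementally equal kind.*

Likewise, the goodness hypothesis in Adams's theorems on embedding TF in Luo's LF [10] and on lifting results to it [1, Section 5] holds whenever the TF specification is orderable.
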